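\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\Ch}{\hat{\mathrm C}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
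\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GU}{\mathrm{U}}
\newcommand{\GO}{\mathrm{O}}

\begin{document}

\title{Permutation characters of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every rational-valued character of $\GL_n(q)$ is a difference of two permutation characters. For $n\ge 3$ and every group between $\PSL_n(q)$ and $\PGL_n(q)$, we compute the exact exponent of the group of rational-valued characters modulo permutation characters. In particular, a lower bound of Bartel and Dokchitser over prime fields is sharp. We also answer Soto-Andrade's question on Gelfand characters for the symplectic, orthogonal and unitary groups in dimension at least nine: the sum of the irreducible characters is never a difference of permutation characters, even when all representations are real.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
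\tableofcontents

\section{Introduction}

The most concrete source of rational-valued characters of a finite group $G$ is counting fixed points on finite $G$-sets. Write $\Char(G)$ for the ring of rational-valued virtual characters, and $\Perm(G)$ for the subring of differences of permutation characters. By Artin's induction theorem, the quotient
\[
\Ch(G):=\Char(G)/\Perm(G)
\]
is finite. It vanishes for symmetric groups. For groups of prime power order, the theorem of Ritter and Segal \cite{Ritter,Segal} says that it comes entirely from Schur indices, but this fails in general \cite[Exercise~13.4]{Serre}. The group $\Ch(G)$ has been studied for Weyl groups \cite{Solomon,Kletzing} and for quasi-elementary groups \cite{HambletonTaylor,BartelDokchitser}. For groups of Lie type, the closest earlier work is by Bartel and Dokchitser \cite{BartelDokchitser}. They prove that $\Ch$ vanishes for $\GL_2(q)$, $\PGL_2(q)$ and $\PSL_2(q)$, the last case having been announced by Solomon, and they give a lower bound for the exponent of $\Ch(\PSL_n(p))$.

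Here we determine when $\Ch$ vanishes for linear groups of higher rank, and we find its exponent for the projective ones. For the other classical groups, we show that already the sum of all irreducible characters has nonzero class. Throughout, $q$ is a power of a prime $p$.

\subsection{Linear groups}

Our first result is a $q$-analogue of the statement for symmetric groups.

\begin{theorem}\label{thm:GL}
For all $n$ and $q$, every rational-valued character of $\GL_n(q)$ is a difference of two permutation characters.
\end{theorem}

This strengthens Zelevinsky's theorem that the Schur indices of $\GL_n(q)$ are all equal to one \cite[\S12]{Zelevinsky}. For a Galois extension of number fields with group $\GL_n(q)$, it writes the Artin $L$-function of any rational-valued character as a quotient of products of Dedekind zeta functions.

The answer for special linear groups is more delicate. For a divisor $d$ of $q-1$, put
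\[
t(d):=\text{the largest power of $2$ dividing }\ \frac{d}{\gcd\bigl(d,\frac{q-1}{p-1}\bigr)}.
\]

\begin{theorem}\label{thm:PSL}
Let $n\ge 3$.
\begin{enumerate}
\item If $\PSL_n(q)\subseteq G\subseteq\PGL_n(q)$ and $d=[\PGL_n(q):G]$, then $\Ch(G)$ has exponent $t(d)$.
\item If $\SL_n(q)\subseteq G\subseteq\GL_n(q)$ and $d=[\GL_n(q):G]$, then $\Ch(G)$ is killed by $t(d)$. It vanishes if and only if $n$ is odd or $t(d)=1$.
\end{enumerate}
\end{theorem}

For $G=\PSL_n(p)$, the number $t(d)$ is the $2$-part of $\gcd(n,p-1)$. That it divides the exponent is the theorem of \cite[\S6]{BartelDokchitser}. Thus their bound is attained, and the obstruction they found disappears over suitable extensions of $\F_p$. For example, $\Ch(\PSL_4(q))$ has exponent $4$, $2$ and $1$ for $q=5$, $5^2$ and $5^4$, respectively.

\subsection{Gelfand characters}

The \emph{Gelfand character} $\gamma_G\in\Char(G)$ is the sum of all irreducible characters of $G$. Soto-Andrade \cite{SotoAndrade} raised the problem of realizing it geometrically. The weakest form of this problem asks whether $\gamma_G\in\Perm(G)$. For $\GL_n(q)$ this holds; see Y\'a\~nez \cite{Yanez}, or Theorem~\ref{thm:GL}. The other classical groups behave differently.

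\begin{theorem}\label{thm:Gelfand}
Let $G$ be the isometry group of a nondegenerate symplectic, quadratic or hermitian space of dimension at least $9$ over a finite field. Then $\gamma_G\notin\Perm(G)$.
\end{theorem}

Here a quadratic space is called nondegenerate if its polar form is. For unitary groups, and for symplectic groups in odd characteristic, the theorem follows quickly from the existence of quaternionic characters, due to Ohmori \cite{Ohmori} and Gow \cite{Gow85}. The new cases are the orthogonal groups and the symplectic groups in characteristic two. All representations of these groups are real \cite{Gow85,VinrootSp,VinrootO}, and we find the obstruction in a centralizer instead. We do not attempt a classification in dimension at most $8$.

\subsection{Ingredients of the proofs}

In \S\ref{sec:local} we express membership in $\Perm(G)$ as a family of extension problems. For each cyclic subgroup, a certain character of its centralizer has to extend to a rational representation of its normalizer. This is a variant of the reduction to quasi-elementary subgroups in \cite{HambletonTaylor,BartelDokchitser}, and its proof uses Dress's idempotents \cite{Dress}.

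For linear groups we solve these problems with degenerate Whittaker models, which contain a given character once. Using multiplicity one to extend characters of linear groups goes back to Bonnaf\'e \cite{Bonnafe}; see also \cite{Extension} for rationality questions. The additive character in a Whittaker model is not rational, so we replace the model by a quotient of two permutation modules, using a copy of $\F_p^\times$ in the diagonal torus. This use of $\F_p^\times$ is classical in the study of Schur indices \cite{Gow76}. The quotient is a finite analogue of the exponential module of \cite[\S6.4]{CHS}. The number $t(d)$ measures the failure of this copy of $\F_p^\times$ to lie in $G$.

\section{A local criterion}\label{sec:local}

In this section $G$ is any finite group and $\ell$ is a prime. We write $g=g_\ell g_{\ell'}$ for the decomposition of an element into its $\ell$-part and its $\ell$-regular part. An \emph{$\ell'$-multiple} is a multiple by an integer prime to $\ell$. We denote by $R_\Q(G)\subseteq\Char(G)$ the group of characters of virtual $\Q G$-modules. The Ritter--Segal theorem states that $R_\Q(P)=\Perm(P)$ for every $\ell$-group $P$. We will often use that the value $\chi(g)$ of $\chi\in\Char(G)$ only depends on $\langle g\rangle$.

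\subsection{Local components of a character}

\begin{definition}
For an $\ell$-regular element $c\in G$, let $Z_c$ be its centralizer and $N_c$ the normalizer of $\langle c\rangle$. Choose a Sylow $\ell$-subgroup $P_c\subseteq N_c$, and put $P_c^0:=P_c\cap Z_c$. For $\chi\in\Char(G)$, we define
\[
\chi_c\colon Z_c\to\Z,\qquad z\mapsto\chi(c\,z_\ell).
\]
An element of $\Char(P_c^0)$ is called \emph{stable} if it takes equal values on $N_c$-conjugate elements.
\end{definition}

\begin{lemma}\label{lem:components}
Let $c\in G$ be $\ell$-regular.
\begin{enumerate}
\item For $\chi\in\Char(G)$, the function $\chi_c$ is an $N_c$-invariant element of $\Char(Z_c)$.
\item If $\chi\in\Perm(G)$, then on the $\ell$-elements of $Z_c$ the function $\chi_c$ agrees with an element of $\Perm(N_c)$.
\item Every stable $f\in\Char(P_c^0)$ has an $\ell'$-multiple of the form $\chi_c|_{P_c^0}$ with $\chi\in\Char(G)$.
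\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $c'$ generates $\langle c\rangle$ and $z\in Z_c$ is an $\ell$-element, then $\langle c'z\rangle=\langle cz\rangle$. This gives the invariance. By Brauer's characterization of characters, it remains to see that $\chi_c$ is a virtual character on each $\ell$-subgroup $S\subseteq Z_c$. Decomposing $\chi$ on $\langle c\rangle\times S$ shows that the multiplicities in $\chi_c|_S$ lie in $\Z[\zeta_{|c|}]$. They also lie in $\Q(\zeta_{|S|})$, since $\chi_c$ has rational values. Hence they are integers.

(2) For a $G$-set $X$, the fixed points $X^c$ form an $N_c$-set, and $X^{cz}=(X^c)^z$ for all $\ell$-elements $z\in Z_c$.

(3) Put $F(g)=f(z)$ if $g$ is conjugate to $c'z$, where $z\in P_c^0$ and $c'$ generates $\langle c\rangle$. Put $F(g)=0$ otherwise. This is well defined by stability. Moreover, $F(g)$ is an integer depending only on $\langle g\rangle$, so the multiplicities of $F$ on any subgroup are rational.

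Consider a nilpotent subgroup $S\times S'$ with Sylow $\ell$-subgroup $S$. For each $y\in S'$, the function $z\mapsto F(yz)$ on $S$ is either zero or the restriction of a conjugate of $f$. Thus the multiplicities of $|S'|F$ on $S\times S'$ are algebraic integers, and hence integers. By Brauer's characterization, an $\ell'$-multiple of $F$ lies in $\Char(G)$.
\end{proof}

\subsection{The criterion}

\begin{proposition}\label{prop:criterion}
Let $\chi\in\Char(G)$. Suppose that for every $\ell$-regular $c\in G$, some $\ell'$-multiple of $\chi_c|_{P_c^0}$ is the restriction of an element of $R_\Q(P_c)$. Then the class of $\chi$ in $\Ch(G)$ has order prime to $\ell$.
\end{proposition}

\begin{proof}
We view $\Lambda:=\Perm(G)\otimes\Z_\ell$ as a closed subring of the $\Z_\ell$-valued functions on $G$, and must show that $\chi\in\Lambda$. Let $e_c$ be the indicator function of the set of $g$ such that $\langle g_{\ell'}\rangle$ is conjugate to $\langle c\rangle$. It suffices to prove $e_c\chi\in\Lambda$ for all $c$.

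Put $H=\langle c\rangle\rtimes P_c$ and $\pi=\Ind_H^G1$. We have $\pi(g)\equiv\pi(g_{\ell'})$ modulo $\ell$. The $\ell$-regular elements of $H$ form the subgroup $\langle c\rangle$. Therefore $\pi(g_{\ell'})=0$ unless $g_{\ell'}$ is conjugate into $\langle c\rangle$, while $\pi(c)=[N_c:H]$ is prime to $\ell$. Consider the limit
\[
\pi':=\lim_{k\to\infty}\pi^{(\ell-1)\ell^k-1}\in\Lambda.
\]
Then $\pi\pi'$ is the indicator function of the set where $\pi$ is a unit. It is thus the sum of $e_c$ and some functions $e_{b}$ with $|b|<|c|$. By induction on $|c|$ we get $e_c\in\Lambda$. We also have $e_c\pi\pi'=e_c$.

By assumption and the Ritter--Segal theorem, there is some $Y\in\Perm(P_c)\otimes\Z_\ell$ which agrees with $\chi_c$ on $P_c^0$. Inflate it to $H$. If $h\in H$ and $e_c(h)=1$, then $h_{\ell'}$ generates $\langle c\rangle$ and $h_\ell\in P_c^0$, so that $\chi(h)=Y(h)$. We conclude that
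\[
e_c\chi=\pi'e_c\Ind_H^G(\chi|_H)=\pi'e_c\Ind_H^G(Y)\in\Lambda.\qedhere
\]
\end{proof}

The following obstruction will be used twice.

\begin{example}\label{ex:quaternion}
Let $Q$ be a generalized quaternion $2$-group, with involution $-1$. In any $Q$-set, the points not fixed by $-1$ lie in free orbits. Hence every $f\in\Perm(Q)$ satisfies
\begin{equation}\label{eq:quaternion}
f(1)\equiv f(-1)\pmod{|Q|}.
\end{equation}
The sum of the faithful irreducible characters of $Q$ takes the values $\pm|Q|/4$ at $\pm1$ and vanishes elsewhere. No odd multiple of it satisfies \eqref{eq:quaternion}.
\end{example}

\section{Whittaker models over the rationals}\label{sec:Whittaker}

We now solve the extension problem of Proposition~\ref{prop:criterion} in the following setting.

\begin{situation}\label{sit}
Let $L=\prod_{i\in I}\GL_{m_i}(k_i)$, where $I$ is finite and the $k_i$ are finite fields of characteristic $p$. Suppose we are given the following data.
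\begin{enumerate}
\item A finite group $\Gamma$ acting on $L$ by permuting factors of equal size and applying field isomorphisms $k_i\to k_{\gamma i}$ to the matrix entries.
\item A $\Gamma$-stable subgroup $M\subseteq L$ containing $\prod_i\SL_{m_i}(k_i)$, such that $\Gamma$ acts trivially on $L/M$.
\item A subgroup $A\subseteq\F_p^\times$ and a homomorphism $h\colon A\to M^\Gamma$, such that each $h(a)$ is diagonal and every simple root of $L$ takes the value $a$ on it.
\end{enumerate}
\end{situation}

Let $U\subseteq M$ be the group of upper unitriangular elements. For a set $J$ of simple roots, let $\phi_J\colon U\to\F_p$ be the sum of the absolute traces of the matrix entries indexed by $J$. Fix a nontrivial character $\psi$ of $\F_p$, and put $\psi_J=\psi\circ\phi_J$. The only input from the character theory of $\GL_n(q)$ is the following.

\begin{theorem}[{Zelevinsky \cite[\S12]{Zelevinsky}}]\label{thm:Zelevinsky}
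For every irreducible character $\beta$ of a finite general linear group, there is a set $J$ of simple roots such that $\langle\beta|_U,\psi_J\rangle=1$.
\end{theorem}

For each $m$, fix an ordering of the subsets of $\{1,\dots,m-1\}$. Taking the first such $J$ in every factor, we obtain a set $J(\beta)$ for each irreducible character $\beta$ of $L$. This assignment is $\Gamma$-equivariant. It is unchanged by twisting $\beta$ with characters of $L/M$, as these are trivial on $U$. It is also unchanged by Galois conjugation, as the Galois conjugates of $\psi_J$ are conjugate under the diagonal torus.

\begin{proposition}\label{prop:extension}
In Situation~\ref{sit}, let $\xi\in\Char(M)$ be $\Gamma$-invariant. Then $[\F_p^\times:A]\,\xi$ is the restriction of an element of $R_\Q(M\rtimes\Gamma)$.
\end{proposition}

\begin{proof}
For an irreducible character $\alpha$ of $M$, let $\Tr\alpha$ be the sum of its distinct Galois conjugates. By linearity, we may assume that $\xi$ is the sum of the distinct $\Gamma$-conjugates of $\Tr\alpha$. Let $\Gamma'\subseteq\Gamma$ be the stabilizer of $\Tr\alpha$.

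Choose an irreducible character $\beta$ of $L$ above $\alpha$, and put $J=J(\beta)$. Exactly one constituent of $\beta|_M$ contains $\psi_J$, and it does so once. The constituents of $\beta|_M$ are $L$-conjugate. Moreover, $L$ normalizes $M\rtimes\Gamma$, since $\Gamma$ acts trivially on $L/M$. After conjugating by an element of $L$, we may therefore assume that $\langle\alpha|_U,\psi_J\rangle=1$. As $L/M$ is abelian, $\alpha$ determines $\beta$ up to a twist by a character of $L/M$. It follows that $\Gamma'$ fixes $J$.

If $J=\emptyset$, put $W=\Q[M/U]$. Otherwise let $U_0=\ker\phi_J$, and put
\[
W:=\frac{\{\text{functions }M/U_0h(A)\to\Q\}}{\{\text{functions }M/Uh(A)\to\Q\}}.
\]
All subgroups involved are $\Gamma'$-stable, so $W$ is a $\Q[M\rtimes\Gamma']$-module.

We claim that the multiplicity $e$ of $\alpha$ in $W\otimes\C$ divides $[\F_p^\times:A]$. For $J=\emptyset$ we have $e=1$. Otherwise, $Uh(A)$ acts on $Uh(A)/U_0h(A)=\F_p$ through the affine group $\F_p\rtimes A$, and hence
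\[
W\otimes\C\cong\bigoplus_{b\in\F_p^\times/A}\Ind_U^M\psi_J^b.
\]
Let $\F_p^\times$ act on $M$ by conjugation with the elements $(\diag(b^{m_i-1},\dots,b,1))_i\in L$. This action permutes the characters $\psi_J^b$ simply transitively, and each of them occurs once in $\beta$. So $\psi_J^b$ occurs in $\alpha$ exactly when $b$ fixes $\alpha$. These $b$ form a subgroup of $\F_p^\times$ which contains $A$ with index $e$. This proves the claim.

The isotypic component of $W$ belonging to $\Tr\alpha$ is defined over $\Q$ and stable under $M\rtimes\Gamma'$. Its character on $M$ is $e\Tr\alpha$. Inducing it to $M\rtimes\Gamma$ gives a rational representation whose character on $M$ is $e\xi$.
\end{proof}

\section{Linear groups}\label{sec:linear}

Let $\SL_n(q)\subseteq G\subseteq\GL_n(q)$ have index $d$. The image of $\F_p^\times$ in $\F_q^\times/\det G$ has order $d/\gcd(d,\frac{q-1}{p-1})$. If $A$ is the Sylow $2$-subgroup of $\F_p^\times$, we therefore have
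\begin{equation}\label{eq:t}
t(d)=[A:A\cap\det G].
\end{equation}
For a group between $\PSL_n(q)$ and $\PGL_n(q)$, we write $\det G$ for the group of determinants of its preimage, so that \eqref{eq:t} still holds. We also recall that inflation $\Ch(H/K)\to\Ch(H)$ is injective for every normal subgroup $K$ of a finite group $H$. Indeed, taking $K$-invariants preserves permutation representations.

\subsection{Normalizers of cyclic subgroups}\label{ssec:normalizers}

Let $c\in\GL_n(q)$ have Jordan decomposition $c=su$, and put $C=\langle c\rangle$. The indecomposable $\F_q[C]$-modules are the quotient rings
\[
R_i=k_i[u]/(u-1)^{e_i},
\]
where $i=(k_i,e_i)$ runs over the pairs consisting of a field factor $k_i$ of $\F_q[\langle s\rangle]$ and an integer $1\le e_i\le|u|$. Fix an isomorphism $\F_q^n\cong\bigoplus_iR_i^{m_i}$. The centralizer of $c$ is the unit group of the endomorphism ring of this module. Thus
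\begin{equation}\label{eq:centralizer}
Z_{\GL_n(q)}(c)=O\rtimes L,\qquad L=\prod_i\GL_{m_i}(k_i),
\end{equation}
where $O\subseteq\SL_n(q)$ is a $p$-group, which is trivial if $u=1$.

An automorphism $\gamma$ of $C$ acts on $\F_q[C]$ and induces ring isomorphisms $R_i\to R_{\gamma i}$ taking $k_i$ to $k_{\gamma i}$. Suppose that $\gamma$ is induced by an element of $\GL_n(q)$. Then $m_{\gamma i}=m_i$, so we can apply these isomorphisms coordinatewise. This gives an element $\tilde\gamma\in\GL_n(q)$ which induces $\gamma$ on $C$. The map $\gamma\mapsto\tilde\gamma$ is a homomorphism, and $\tilde\gamma$ acts on $L$ as in Situation~\ref{sit}(1). If $u\neq1$ and $\gamma(u)=u^j$, let $a(\gamma)\in\F_p^\times$ be the class of $j$. If $u=1$, put $a(\gamma)=1$.

\begin{lemma}\label{lem:det}
We have $\det\tilde\gamma=\pm\,a(\gamma)^{w}$, where $w=\sum_i\binom{e_i}{2}m_i[k_i:\F_q]$. In particular, $\det\tilde\gamma\in\F_p^\times$.
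\end{lemma}

\begin{proof}
Fix $e$, and filter $\bigoplus_{e_i=e}R_i^{m_i}$ by the powers of $u-1$. Each graded piece is a copy of the \'etale $\F_q$-algebra $\prod_{e_i=e}k_i^{m_i}$. On the $j$-th piece, for $0\le j<e$, the map $\tilde\gamma$ is $a(\gamma)^j$ times an algebra automorphism. Such an automorphism becomes a permutation matrix over $\overline\F_q$, so it has determinant $\pm1$.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
Let $n\ge1$, and let $\SL_n(q)\subseteq G\subseteq\GL_n(q)$ have index $d$. Then $\Ch(G)$ is killed by $t(d)$, and it vanishes if $n$ is odd.
\end{theorem}

The case $d=1$ is Theorem~\ref{thm:GL}.

\begin{proof}
Fix $\chi\in\Char(G)$, a prime $\ell$, and an $\ell$-regular element $c\in G$. We use the notation of \S\ref{ssec:normalizers}. Let $\Gamma$ be the Sylow $\ell$-subgroup of $N_c/Z_c\subseteq\Aut(C)$, let $A$ be the Sylow $\ell$-subgroup of $\F_p^\times$, and put $M=L\cap G$. Then $a(\gamma)$ and $\det\tilde\gamma$ lie in $A$ for $\gamma\in\Gamma$. The group $\Gamma$ acts trivially on $L/M\subseteq\GL_n(q)/G$, so conditions (1) and (2) of Situation~\ref{sit} hold.

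By \eqref{eq:centralizer} we have $Z_c=O\rtimes M$. Hence $[Z_c:M]$ is prime to $\ell$; for $\ell=p$ this uses that $u=1$. We distinguish three cases.

\emph{Case 1: $\ell$ is odd.} Elements of $A$ have unique square roots in $A$. Put
\[
h(a)=\bigl(\diag(a^{(m_i-1)/2},a^{(m_i-3)/2},\dots,a^{(1-m_i)/2})\bigr)_i,
\qquad
\kappa(\gamma)=\bigl(a(\gamma)^{(1-e_i)/2}\cdot\mathrm{id}\bigr)_i.
\]
These elements of $L$ are fixed by $\Gamma$, and $\kappa(\gamma)$ is central in $L$. We have $\det h(a)=1$. We also have $\det(\tilde\gamma\kappa(\gamma))=1$ by Lemma~\ref{lem:det}, because $\Gamma$ has odd order. Hence $\gamma\mapsto\tilde\gamma\kappa(\gamma)$ embeds $M\rtimes\Gamma$ into $N_c$ with index prime to $\ell$. We may thus take $P_c\subseteq M\rtimes\Gamma$, so that $P_c^0\subseteq M$.

By Lemma~\ref{lem:components}(1), Proposition~\ref{prop:extension} applies to $\chi_c|_M$. As $[\F_p^\times:A]$ is prime to $\ell$, this verifies the hypothesis of Proposition~\ref{prop:criterion}. So $\Ch(G)$ has no $\ell$-torsion.

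\emph{Case 2: $\ell=2$ and $n$ is odd.} Put $h_0(a)=(\diag(a^{m_i-1},\dots,a,1))_i\in L$. The determinants of $h_0(a)$ and $\tilde\gamma$ lie in $A$, and they have unique $n$-th roots in $A$. Dividing by the corresponding scalar matrices, we obtain a homomorphism $h\colon A\to M^\Gamma$ and a lift of $\Gamma$ to $\SL_n(q)$. We conclude as in Case~1.

\emph{Case 3: $\ell=2$ and $n$ is even.} Let $M'\subseteq L$ be the subgroup of elements with determinant in $A\cdot\det G$. By \eqref{eq:t}, the index $[M':M]$ divides $t(d)$. The data $(\Gamma,M',A,h_0)$ are as in Situation~\ref{sit}. We view $M'\rtimes\Gamma$ as a subgroup of $\GL_n(q)$ via $\gamma\mapsto\tilde\gamma$.

Each $\gamma\in\Gamma$ is induced by an element of $G$. By \eqref{eq:centralizer} there is therefore some $l\in L$ with $l\tilde\gamma\in G$, and necessarily $l\in M'$. Thus $(M'\rtimes\Gamma)\cap G$ has odd index in $N_c$, and we may take $P_c$ inside it.

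We claim that $\chi_c|_M$ is $M'$-invariant. If $p=2$, then $M'=M$. If $p$ is odd, every $2$-element $z\in M$ is semisimple, so its centralizer in $L$ surjects onto $\prod_ik_i^\times$ under the determinants of the factors. Hence all $L$-conjugates of $z$ are $M$-conjugate, which proves the claim. Together with Lemma~\ref{lem:components}(1), this shows that $\chi_c|_M$ is invariant under $M'\rtimes\Gamma$.

It follows that $\Ind_M^{M'}(\chi_c|_M)$ is $\Gamma$-invariant and restricts to $[M':M]\chi_c$ on $M$. By Proposition~\ref{prop:extension}, an odd multiple of $t(d)\chi_c|_{P_c^0}$ extends to an element of $R_\Q(P_c)$. We conclude by applying Proposition~\ref{prop:criterion} to $t(d)\chi$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $n\ge4$ be even, let $G$ and $d$ be as in either part of Theorem~\ref{thm:PSL}, and assume $t(d)>1$. Then $\Ch(G)\ne0$. In the projective case, $t(d)$ divides the exponent of $\Ch(G)$.
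\end{proposition}

\begin{proof}
The assumption implies that $p$ is odd. We take $\ell=2$, let $A$ be the Sylow $2$-subgroup of $\F_p^\times$, and put $m=n-2$. Let $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\emph{An exceptional case.} Suppose that $n=4$ and $q+1$ is a power of $2$. Then $t(d)=2$, the group $\det G$ has odd order, and the image of $G$ in $\PGL_4(q)$ is $\PSL_4(q)$. By inflation we may assume $G=\PSL_4(q)$. Let $c$ be the image of $u\oplus\mathrm{id}_2$. Its centralizer in $\PGL_4(q)$ is the semidirect product of a $p$-group with $\{\mathrm{id}_2\oplus g:g\in\GL_2(q)\}$. So $P_c^0$ is a Sylow $2$-subgroup of $\SL_2(q)$, which is generalized quaternion. The sum of its faithful irreducible characters is stable, as its values only depend on the order of an element. Lemma~\ref{lem:components} and Example~\ref{ex:quaternion} now give an element of even order in $\Ch(G)$.

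\emph{The general construction.} In all other cases, Zsigmondy's theorem \cite{Zsigmondy} provides a prime $r$ modulo which $q$ has order $m$. Choose $s\in\F_{q^m}^\times$ of order $r$. It generates $\F_{q^m}$ over $\F_q$, and its norm $\mathrm N(s)\in\F_q^\times$ is trivial. Let $c\in G$ be given by $u\oplus s$ on $\F_q^2\oplus\F_{q^m}$.

The centralizer of $u\oplus s$ in $\GL_n(q)$ is the abelian group $\F_q\times\F_q^\times\times\F_{q^m}^\times$. It surjects onto the centralizer in $\PGL_n(q)$, since $1$ is the only eigenvalue of $u\oplus s$ in $\F_q$. Consider the matrices
\[
g(a,y,x)=\diag(ay,y)\oplus x,
\]
where $a\in A$, and where $y\in\F_q^\times$ and $x\in\F_{q^m}^\times$ have $2$-power order. They normalize $\langle u\oplus s\rangle$. Those whose determinant $ay^2\mathrm N(x)$ lies in $\det G$ define an abelian $2$-subgroup $B\subseteq N_c$. Since the norm is surjective, the coordinate $a$ gives an exact sequence
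\begin{equation}\label{eq:B}
1\to P_c^0\to B\to A\to1.
\end{equation}

We claim that if $H\subseteq B$ meets $P_c^0$ trivially, then its image in $A$ lies in $\det G$. Indeed, $H$ is then cyclic. Choose a generator $g(a,y,x)$, normalized by $y=1$ in the projective case. It has the same order as $a$, so $y$ and $x$ are powers of $a$. As $m$ is even, its determinant $ay^2x^m$ is an odd power of $a$. Hence $a\in\det G$, as claimed.

\emph{The projective case.} Here $P_c^0$ is cyclic, and it is nontrivial because it contains $g(1,1,-1)$. Let $\theta$ be a faithful character of $P_c^0$. For $H\subseteq B$, the multiplicity of $\theta$ in $\C[B/H]$ is $[B:HP_c^0]$ if $H\cap P_c^0=1$, and zero otherwise. By the claim and \eqref{eq:t}, it is always divisible by $t(d)$. On the other hand, the sum of all faithful characters of $P_c^0$ is stable and contains $\theta$ once. By Lemma~\ref{lem:components}, it gives an element of $\Ch(G)$ whose order is divisible by $t(d)$.

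\emph{The linear case.} By the claim, \eqref{eq:B} does not split. So if $g\in B$ lifts a generator of $A$, then $g^{|A|}$ is not an $|A|$-th power in $P_c^0$. Choose a character $\theta$ of $P_c^0$ with $\theta^{|A|}=1$ and $\theta(g^{|A|})\ne1$. Then $\theta\ne1$, and every extension of $\theta$ to $B$ has larger order than $\theta$. Its field of values therefore has even degree over $\Q(\theta)$. It follows that $\theta$ has even multiplicity in the restriction of every element of $\Char(B)$.

As $Z_c$ is abelian, $P_c^0$ is normal in $N_c$. The sum over the orbit of $\theta$ under $N_c$ and the Galois group is stable and contains $\theta$ once. Lemma~\ref{lem:components} shows that $\Ch(G)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PSL}]
Part (2) follows from Theorem~\ref{thm:upper} and Proposition~\ref{prop:lower}. In (1), the preimage of $G$ has index $d$ in $\GL_n(q)$, so $t(d)$ kills $\Ch(G)$ by Theorem~\ref{thm:upper} and inflation. If $n$ is odd, then $d$ is odd and $t(d)=1$. If $n$ is even, we conclude by Proposition~\ref{prop:lower}.
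\end{proof}

\section{Gelfand characters of isometry groups}\label{sec:Gelfand}

In this section we prove Theorem~\ref{thm:Gelfand}. Let $V$ be the underlying space, so that $\dim V\ge9$. For a finite group $H$, recall the Frobenius--Schur formula
\begin{equation}\label{eq:FS}
r_H(g):=\#\{h\in H:h^2=g\}=\sum_{\chi}\nu(\chi)\chi(g),
\end{equation}
where $\chi$ runs over the irreducible characters and $\nu$ is the indicator. A character with $\nu(\chi)=-1$ is called quaternionic. It has even multiplicity in every element of $\Perm(H)$.

\subsection{Groups with quaternionic characters}

If $G$ has a quaternionic character, then clearly $\gamma_G\notin\Perm(G)$. We recall why this applies to two of the families.

Let $G=\Sp(V)$ with $q$ odd. The only $2$-elements which centralize a Sylow $p$-subgroup are $\pm1$. Hence $r_G(1)\equiv2$ and $r_G(-1)\equiv0$ modulo $p$. By \eqref{eq:FS}, there is a real-valued irreducible character with $\chi(-1)=-\chi(1)$. Every such character is quaternionic by \cite[Theorem~1]{Gow85}.

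Let $G=\GU(V)$. By \cite{Ohmori}, the cuspidal unipotent characters of $\GU_3(q)$ and $\GU_6(q)$ are quaternionic. One of these groups, times a torus, is the Levi factor of a parabolic subgroup of $G$. Harish-Chandra induction of the cuspidal character gives a representation with a quaternionic structure. Its endomorphism algebra is an Iwahori--Hecke algebra, which has a one-dimensional module, so some constituent occurs once. Unipotent characters of unitary groups are rational-valued. Hence this constituent is quaternionic.

\subsection{Reduction to centralizers}

It remains to treat $\GO(V)$, and $\Sp(V)$ for even $q$. All indicators of these groups are equal to $1$, by \cite[Theorem~1]{Gow85} for odd $q$ and by \cite{VinrootSp,VinrootO} for even $q$. Thus $\gamma_G=r_G$.

\begin{lemma}\label{lem:roots}
If $r_G\in\Perm(G)$, then $r_{Z_c}|_S\in\Perm(S)$ for every $c\in G$ of odd order and every $2$-subgroup $S\subseteq Z_c$.
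\end{lemma}

\begin{proof}
Let $z\in S$, and let $c'$ be the square root of $c$ in $\langle c\rangle$. The square roots of $cz$ are the elements $c'h$ with $h\in Z_c$ and $h^2=z$. So $r_G(cz)=r_{Z_c}(z)$, and Lemma~\ref{lem:components}(2) applies.
\end{proof}

\subsection{Orthogonal groups in odd characteristic}

Let $G=\GO(V)$ with $q$ odd. We choose an orthogonal decomposition $V=W\perp V_1\perp V'$, with $W$ split of dimension $4k$ and $\dim V_1\le1$, as follows.
\begin{itemize}
\item If $V$ is split of dimension divisible by $4$, take $W=V$.
\item If $V$ is split of dimension $2$ modulo $4$, take $k=1$ and $V_1=0$. Then $V'$ is split of dimension $2m$, with $m\ge3$ odd.
\item Otherwise, take $k=1$ and $V'$ nonsplit of dimension $2m$. Then $m\ge2$.
\end{itemize}
In the last two cases, $\GO(V')$ contains a cyclic torus $T$ of order $q^m-1$, resp.~$q^m+1$. By Zsigmondy's theorem, $T$ contains an element $s$ of odd prime order modulo which $q$ has order $m$, resp.~$2m$. This element has no eigenvalue $1$, and its centralizer in $\GO(V')$ is $T$. In the first case, let $T=1$.

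Let $u\in\GO(W)$ be unipotent with two Jordan blocks of size $2k$, and put $c=u\oplus\mathrm{id}\oplus s$. By the description of unipotent centralizers in \cite[Theorems~3.1 and~7.1]{LiebeckSeitz}, we have
\[
Z_c\cong H\times D,\qquad H=\mathbf R(\F_q)\rtimes\SL_2(q),
\]
where $\mathbf R$ is a connected unipotent group with an algebraic action of $\SL_2$, and $D$ is abelian. Explicitly, $D=T$ if $V_1=0$, and $D=T\times\{\pm\mathrm{id}_{W\perp V_1}\}$ otherwise. Let $Q\subseteq\SL_2(q)$ and $D_2\subseteq D$ be Sylow $2$-subgroups. Then $Q$ is generalized quaternion, and $|Q|$ is the $2$-part of $q^2-1$.

Suppose that $\gamma_G\in\Perm(G)$. By Lemma~\ref{lem:roots}, the function $r_H\boxtimes r_D$ restricts to an element of $\Perm(Q\times D_2)$. The average of $r_D$ over $D_2$ is $1$, so taking $D_2$-invariants gives $r_H|_Q\in\Perm(Q)$. We will show that this contradicts \eqref{eq:quaternion}.

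Let $z=\pm1\in Q$. By Sylow's theorem, every square root of $z$ in $H$ is conjugate under $\mathbf R^z(\F_q)$ to its image in $\SL_2(q)$. Hence
\[
r_H(z)=\sum_{h\in\SL_2(q),\ h^2=z}[\mathbf R^z(\F_q):\mathbf R^h(\F_q)].
\]
Fixed point groups of semisimple automorphisms of $\mathbf R$ are smooth and connected. So the index above equals $q^j$, where $j$ is the dimension of the $(-1)$-eigenspace of $h$ on $\operatorname{Lie}\mathbf R$. The weights of an $\SL_2$-module are symmetric about zero, so $j$ is even and $q^j\equiv1$ modulo $|Q|$.

Choose $\epsilon=\pm1$ with $q\equiv\epsilon$ modulo $4$. In $\SL_2(q)$, the element $1$ has two square roots. Those of $-1$ form one conjugacy class, of size $q(q+\epsilon)$. Therefore
\[
r_H(-1)-r_H(1)\equiv q(q+\epsilon)-2=(q-\epsilon)(q+2\epsilon)\equiv\frac{|Q|}{2}\pmod{|Q|},
\]
which is the desired contradiction.

\subsection{Characteristic two}

Finally, let $q$ be even, and let $G$ be $\GO(V)$ or $\Sp(V)$. The role of $\SL_2(q)$ is now played by $H=\GU_3(q)$. Let $P\subseteq H$ be a Sylow $2$-subgroup.

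\begin{lemma}\label{lem:U3}
Some quaternionic character $\omega$ of $P$ has odd multiplicity in $r_H|_P$.
\end{lemma}

\begin{proof}
The group $P$ is a Heisenberg group of order $q^3$. Its center has order $q$ and consists of the elements of square $1$. The diagonal torus permutes the nontrivial central elements transitively, so each of them has $(q^3-q)/(q-1)=q(q+1)$ square roots in $P$. The $q^3+1$ Sylow $2$-subgroups of $H$ intersect pairwise trivially. It follows that
\[
r_H(1)=1+(q^3+1)(q-1),\qquad r_H(z)=q(q+1)\quad\text{for }1\ne z\in Z(P).
\]
For a nontrivial character $\lambda$ of $Z(P)$, let $\omega$ be the irreducible character of $P$ which equals $q\lambda$ on $Z(P)$ and vanishes elsewhere. Then
\[
\nu(\omega)=\frac{q-q(q+1)}{q^2}=-1,\qquad
\langle r_H|_P,\omega\rangle=\frac{r_H(1)-q(q+1)}{q^2}=q^2-q-1.\qedhere
\]
\end{proof}

We regard the hermitian space $W=\F_{q^2}^3$ as a quadratic, resp.~symplectic, space over $\F_q$, and write $V=W\perp V'$ with $\dim V'=2m\ge4$. The isometry group of $V'$ contains a cyclic torus $T$ of order $q^m-1$ if $V'$ is a split quadratic space, and of order $q^m+1$ otherwise. Let $\xi\in\F_{q^2}^\times$ have order $q+1$.

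Suppose first that $|T|>q+1$. Let $s$ generate $T$, and put $c=\xi\oplus s$. Then $Z_c=H\times T$ and $|T|$ is odd, so $r_{Z_c}|_P=r_H|_P$. Lemmas~\ref{lem:roots} and~\ref{lem:U3} show that $\gamma_G\notin\Perm(G)$.

The only remaining case is $q=m=2$ with $V'$ split. Here we put $c=\xi\oplus\mathrm{id}$, so that $Z_c=H\times H'$ with $H'=\GO_4^+(2)\cong S_3\wr C_2$. Let $P'=C_2\wr C_2$ be a Sylow $2$-subgroup of $H'$. Exactly $24$ elements of $H'$ have their square in $P'$, namely $16$ in $S_3\times S_3$ and $8$ outside it. So the trivial character has multiplicity $3$ in $r_{H'}|_{P'}$, and the quaternionic character $\omega\boxtimes1$ has odd multiplicity in $r_{Z_c}|_{P\times P'}$. By Lemma~\ref{lem:roots}, this completes the proof of Theorem~\ref{thm:Gelfand}.\qed

\end{document}
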